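\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\def\Fq{\mathbb{F}_q}
\def\Zn{\mathbb{Z}_n}
\def\Tr{\operatorname{Tr}}
\def\Pf{\operatorname{Pf}}

\title{Zero divisors and balanced semifields of prime dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classification of semifields of prime dimension over large finite fields was reopened in 2026, when Nagy and Zhou disproved Kaplansky's conjecture. We obtain partial results on this problem, valid in every prime dimension and with no bound on the number of terms in the multiplication. We describe the generic zero divisors over the algebraic closure, and show that they partition the coordinates into classes. We prove that a balanced semifield is a generalized twisted field or a sum of twisted Moore determinants, and that the sum has a single summand when the classes have size at most three. Twisted fields and the examples of Nagy and Zhou are balanced. The full classification remains open.
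\end{abstract}

\textbf{Keywords:} Semifields, Kaplansky's Conjecture, MRD Codes, Newton Polytopes

\section{Introduction}

An $n$-dimensional {\it presemifield} over $\Fq$ is an $\Fq$-bilinear product $*$ on $F=\mathbb{F}_{q^n}$ without zero divisors. Its multiplication maps form a linear MRD code of minimum distance $n$ in $M_{n\times n}(\Fq)$. We identify it with the trilinear form $t(x,y,z)=\Tr(z(x*y))$, and we work up to {\it isotopy}, i.e., up to invertible linear substitutions in $x$, $y$ and $z$. Every presemifield is isotopic to a semifield \cite{Knuth}, so we use the shorter word throughout. The products $xy-cx^{q^a}y^{q^b}$ give the fields and the {\it generalized twisted fields} of Albert \cite{Albert}.\\

Menichetti proved in \cite{Men77} that there are no other semifields for $n=3$. Kaplansky conjectured the same for $n=5$ and $q$ large, and this was asserted for all primes $n$ in \cite{Men96}. Nagy and Zhou \cite{NZ} recently pointed out gaps in that proof, and constructed counterexamples for every prime $n\geq5$ and every $q\equiv1\pmod 3$. We are not aware of a classification that replaces the one in \cite{Men96}.\\

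The first step of Menichetti's approach remains valid. Let $K$ be the algebraic closure of $\Fq$. In the coordinates $x_i=x^{q^i}$, $i\in\Zn$, and likewise for $y$ and $z$, the form $t$ extends to a trilinear form
\[
T(x,y,z)=\sum c_{ijk}x_iy_jz_k=y^{\mathsf T}M(x)z,\qquad c_{i+1,j+1,k+1}=c_{ijk}^{\,q},
\]
on three copies $X,Y,Z$ of $K^n$. The semifield has {\it norm type} if $\det M(x)$ is a nonzero multiple of $x_0x_1\cdots x_{n-1}$, and the same holds for the determinants in $y$ and in $z$. For $n$ prime and $q$ large, every semifield is isotopic to one of norm type (Lemma \ref{norm}).\\

Our first result describes the zero divisors on the hyperplane $H=\{x_0=0\}$ of $X$. For $A,B\subseteq\Zn$, let $Y_A$ and $Z_B$ denote the coordinate subspaces of $Y$ and $Z$ supported on $A$ and $B$.

\begin{Theorem}\label{mainA}
Let $T$ have norm type. There are sets $A,B\subseteq\Zn$ and an integer $\rho\geq0$, with $|A|+|B|=n+1+2\rho$, such that the following hold for generic $x\in H$.
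\begin{itemize}
\item[(i)] The form $T(x,\cdot,\cdot)$ has rank $2\rho$ on $Y_A\times Z_B$. If $L_Y$ is its kernel in $Y_A$, then the space $L_X=\{u\in H: T(u,L_Y,Z_B)=0\}$ has codimension $2\rho$ in $H$.
\item[(ii)] Divide $\Zn\setminus\{0\}$ into {\rm classes}, two indices being in the same class if the corresponding coordinates are proportional on $L_X$. Then $\sum_P\lfloor |P|/2\rfloor=\rho$, where $P$ runs over the classes.
\end{itemize}
\end{Theorem}

For our classification result we need a hypothesis on the Laurent polynomials $R_{jk}$ that form the matrix $R=(M(x)^{-1})^{\mathsf T}$.

\begin{Definition}
A semifield of norm type is {\rm balanced} if there are a polytope $\mathcal P$ and vectors $\alpha_j,\beta_k\in\mathbb Q^n$ such that every $R_{jk}$ is nonzero, with Newton polytope $\mathcal P+\alpha_j+\beta_k$.
\end{Definition}

A {\it twisted Moore determinant} on a $3$-subset $\{i,j,k\}$ of $\Zn$ is a form
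\[
\Tr\det\begin{bmatrix}x^{q^i}&x^{q^j}&x^{q^k}\\ b_1y^{q^i}&b_2y^{q^j}&b_3y^{q^k}\\ c_1z^{q^i}&c_2z^{q^j}&c_3z^{q^k}\end{bmatrix},\qquad b_s,c_s\in F^*.
\]

\begin{Theorem}\label{mainB}
A balanced semifield of prime dimension $n\geq5$ is isotopic to a generalized twisted field or to a sum of twisted Moore determinants. In the second case, if every class has at most three elements, the sum consists of one determinant, on a set $\{0,\delta,2\delta\}$.
\end{Theorem}

We also recover Menichetti's conclusion for all semifields with sufficiently many autotopisms.

\begin{Theorem}\label{mainC}
Let $n\geq 5$ be prime and let $q$ be large with respect to $n$. An $n$-dimensional semifield over $\Fq$ with more than $216^{\,n-1}n(q-1)^2$ $\Fq$-linear autotopisms is isotopic to a field or to a generalized twisted field.
\end{Theorem}

These results fall short of a full classification. We have not proved that every proper semifield of prime dimension over a large field is balanced, and we have not excluded classes with four or more elements.\\

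Section \ref{pre} collects the tools that we need. Theorems \ref{mainA} and \ref{mainB} are proved in Section \ref{main}, and Theorem \ref{mainC} in Section \ref{aut}. In Section \ref{comp} we check our hypotheses on the twisted fields and on the semifields of \cite{NZ}.

\section{Preliminaries}\label{pre}

A {\it term} of $T$ is a triple $(i,j,k)$ with $c_{ijk}\neq0$. The set of terms is a union of {\it orbits} under translation by $(1,1,1)$. If there are at most two orbits, then substitutions of the form $x\mapsto\lambda x^{q^a}$ in the three variables show that the semifield is isotopic to a field or to a generalized twisted field. We write $e_i$ for the standard basis vectors, and $a\circ x$ for the coordinatewise product.

\subsection{Semifields of norm type}

The following argument is due to Menichetti \cite{Men96}.

\begin{Lemma}\label{norm}
For $n$ prime and $q$ large with respect to $n$, every $n$-dimensional semifield over $\Fq$ is isotopic to one of norm type.
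\end{Lemma}
\begin{proof}
With respect to $\Fq$-bases, each of the three determinants is a form of degree $n$ in $n$ variables without nontrivial zeros. By the Chevalley--Warning theorem it is irreducible over $\Fq$. An absolutely irreducible hypersurface of given degree and dimension has a rational point when $q$ is large \cite{LW}, so the form is not absolutely irreducible. As $n$ is prime, it is a multiple of a product of $n$ conjugate linear forms over $F$. Their common kernel is defined over $\Fq$, and is therefore zero. Any one of them thus identifies $\Fq^n$ with $F$, and these three identifications give the isotopy.
\end{proof}

A determinant vanishes at a point to order at least the corank of the matrix at that point. So, if $T$ has norm type, then for every $x\in X$
\begin{equation}\label{corank}
\operatorname{corank}T(x,\cdot,\cdot)\leq\#\{i: x_i=0\},
\end{equation}
and the same holds in $Y$ and in $Z$.

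\subsection{Spaces of bilinear forms}

The next lemma is standard in the theory of matrix spaces of bounded rank; see \cite{Flanders,AL}.

\begin{Lemma}\label{bounded}
Let $f$ have maximal rank in a linear space of bilinear forms over an infinite field. Let $y$ and $z$ lie in its left and right kernels, and let $g$ be any member of the space. Then $g(y,z)=0$. Moreover, if $f(y_1,\cdot)=-g(y,\cdot)$ and $f(\cdot,z_1)=-g(\cdot,z)$, then $f(y_1,z_1)=0$.
\end{Lemma}
\begin{proof}
In suitable bases $f=\left[\begin{smallmatrix}0&0\\0&I\end{smallmatrix}\right]$ and $g=\left[\begin{smallmatrix}g_1&g_2\\g_3&g_4\end{smallmatrix}\right]$. Since the rank of $f+sg$ does not exceed that of $f$, the Schur complement $sg_1-s^2g_2(I+sg_4)^{-1}g_3$ vanishes identically in $s$. Hence $g_1=0$ and $g_2g_3=0$, which are the two claims.
\end{proof}

\subsection{Roots of unity}

In this subsection $n$ is an odd prime and $\zeta=e^{2\pi \mathrm{i}/n}$. A rational relation $\sum a_s\zeta^s=0$ with $\sum a_s=0$ has all its coefficients zero.

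\begin{Lemma}\label{roots}
Let $\varepsilon\neq0$, and consider the solutions of $\zeta^i+\varepsilon\zeta^j=\zeta^{i'}+\varepsilon\zeta^{j'}$ with $(i,j)\neq(i',j')$.
\begin{itemize}
\item[(i)] We have $i\neq i'$ and $j\neq j'$, and $i'-i$ determines $j-i$.
\item[(ii)] If $\varepsilon=1$ then $(i',j')=(j,i)$, and if $\varepsilon=-1$ then $i=j$.
\item[(iii)] If $\varepsilon$ is not of the form $\pm\zeta^s$, then $i-j$ takes at most two values.
\end{itemize}
\end{Lemma}
\begin{proof}
A nonzero difference $\zeta^{j'}-\zeta^j$ determines $(j,j')$. This gives (i) and (ii). For (iii), write $(i,i')=(c+a,c-a)$ and $(j',j)=(d+b,d-b)$, with $a,b\neq0$. Then
\[
\varepsilon=\zeta^{c-d}\,\frac{\zeta^a-\zeta^{-a}}{\zeta^b-\zeta^{-b}}.
\]
The fraction is real, so $\varepsilon$ determines both $c-d$ and the fraction. If $(a_1,b_1)$ comes from a second solution, then
\[
(\zeta^a-\zeta^{-a})(\zeta^{b_1}-\zeta^{-b_1})=(\zeta^{a_1}-\zeta^{-a_1})(\zeta^b-\zeta^{-b}).
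\]
No cancellation occurs on expanding either side, so $a+b_1=\pm(a_1+b)$ and $a-b_1=\pm(a_1-b)$. Opposite signs would give $a=\pm b$ and $\varepsilon=\pm\zeta^{c-d}$. Hence $(a_1,b_1)=\pm(a,b)$, and $i-j$ is one of $c-d\pm(a+b)$ in every solution.
\end{proof}

\begin{Lemma}\label{twoorbits}
Let $T$ have norm type. Suppose that $\alpha\zeta^i+\beta\zeta^j+\gamma\zeta^k=0$ for all terms $(i,j,k)$, where $\alpha,\beta,\gamma\in\mathbb C$ are not all zero. Then $T$ has at most two orbits of terms.
\end{Lemma}
\begin{proof}
Each orbit has one term with $i=0$. If $\alpha\beta\gamma\neq0$, then for such a term $\beta\zeta^j$ lies on two circles with the distinct centres $0$ and $-\alpha$. This leaves at most two choices for $(j,k)$. If, say, $\gamma=0$, then $j-i$ has a constant value $s$, and $T=\sum_ix_iy_{i+s}\ell_i(z)$ for linear forms $\ell_i$. The determinant in $z$ is $\pm\prod\ell_i$. So each $\ell_i$ is a multiple of a coordinate, and there is one orbit.
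\end{proof}

\section{The structure of semifields of norm type}\label{main}

Throughout this section $T$ has norm type. We first study its zero divisors geometrically, and then apply the outcome to balanced semifields.

\subsection{The zero divisors on a hyperplane}\label{hyper}

By \eqref{corank}, a general $x\in H$ has corank one. The pairs $(x,y)$ with such an $x$ and $T(x,y,Z)=0$ therefore have an irreducible closure $C$ of dimension $n$. Let $A$ be the support of $y$ at a general point of $C$. The image of $C$ in $Y$ has dimension at most $|A|$. The general fibre lies in $N(y)=\{x\in X:T(x,y,Z)=0\}$, which has dimension at most $n-|A|$ by \eqref{corank}. Both bounds must be attained. Thus the image is dense in $Y_A$, and for general $y\in Y_A$ the space $N(y)$ is the fibre. In particular, these spaces have dimension $n-|A|$, and their union is dense in $H$.

It follows that $T(\cdot,y,\cdot)$ has rank $|A|-1$ on $H\times Z$, so that
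\[
L_Z(y)=\{z\in Z: T(H,y,z)=0\}
\]
has dimension $n-|A|+1$. The pairs $(y,z)$ with $y\in Y_A$ general and $z\in L_Z(y)$ have an irreducible closure of dimension $n+1$. Let $B$ be the support of $z$ at its general point. The fibre over $z$ lies in
\[
L_Y(z)=\{y\in Y:T(H,y,z)=0\},
\]
which has dimension at most $n-|B|+1$ by \eqref{corank}. Counting dimensions as before, the image in $Z_B$ is dense, and for general $z\in Z_B$ the space $L_Y(z)$ has dimension $n-|B|+1$ and lies in $Y_A$.

Let $T'$ be the restriction of $T$ to $H\times Y_A\times Z_B$, and put $r=|A|+|B|-n-1$. By the above, the forms $T'(\cdot,y,\cdot)$ and $T'(\cdot,\cdot,z)$ have rank $r$ for general $y$ and $z$. Let $L_X(y)\supseteq N(y)$ be the kernel of the first form in $H$. The triples $(x,y,z)$ with $y$ general, $x\in L_X(y)$ and $z\in L_Z(y)$ form an irreducible variety that dominates each of $H$, $Y_A$ and $Z_B$. Fix a general triple, and write $L_X=L_X(y)$, $L_Y=L_Y(z)$ and $L_Z=L_Z(y)$.

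\begin{Lemma}\label{leaves}
We have $T(L_X,Y_A,L_Z)=T(L_X,L_Y,Z_B)=T(H,L_Y,L_Z)=0$. The form $T'(x,\cdot,\cdot)$ has rank $r$ and kernels $L_Y$ and $L_Z$, and $L_X=\{u\in H:T(u,L_Y,Z_B)=0\}$. In particular, the three spaces depend only on $x$.
\end{Lemma}
\begin{proof}
Lemma \ref{bounded}, applied to $T'(\cdot,y,\cdot)$, gives the first equality. So the kernel of $T'(\cdot,\cdot,z)$ in $H$ contains $L_X$, and equals it by dimension. The same lemma, applied to this form, gives the second equality. Hence the kernels of $T'(x,\cdot,\cdot)$ contain $L_Y$ and $L_Z$, which have codimension $r$ in $Y_A$ and $Z_B$. On the other hand, this form is obtained from a matrix of rank $n-1$ by deleting $n-|A|$ rows and $n-|B|$ columns, so its rank is at least $r$. This determines the rank and the kernels, and Lemma \ref{bounded} gives the third equality. The description of $L_X$ follows from the second equality and $y\in L_Y$.
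\end{proof}

For $u\in H$, Lemma \ref{leaves} allows us to define $y_u\in Y_A/L_Y$ and $z_u\in Z_B/L_Z$ by
\begin{equation}\label{yu}
T'(x,y_u,\cdot)=-T'(u,y,\cdot),\qquad T'(x,\cdot,z_u)=-T'(u,\cdot,z).
\end{equation}
The maps $u\mapsto y_u$ and $u\mapsto z_u$ induce isomorphisms from the $r$-dimensional space $V=H/L_X$. For $x'\in L_X$ define a bilinear form on $V$ by
\[
\omega_{x'}(u,v)=T(x',y_u,z_v),
\]
and put $\omega=\omega_x$. The form $\omega$ is nondegenerate.

\begin{Lemma}\label{pfaffian}
Every $\omega_{x'}$ is alternating, so $r=2\rho$ is even. As a polynomial in $x'\in L_X$, the square $\Pf(\omega_{x'})^2$ divides $\prod_{j\neq0}x'_j$.
\end{Lemma}
\begin{proof}
By Lemma \ref{bounded}, $\omega$ is alternating. Hence, for all $u,v\in H$,
\[
T(v,y_u,z)+T(v,y,z_u)=-\omega(u,v)-\omega(v,u)=0.
\]
This relation determines $z_u$ from $y_u$ and does not involve $x$. So the correspondence $y_u\mapsto z_u$ is unchanged when $x$ is replaced by a general $x'\in L_X$. Lemma \ref{bounded} then gives $T(x',y_u,z_u)=0$ for general, and hence for all, $x'\in L_X$.

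Now choose bases adapted to $L_Y\subseteq Y_A\subseteq Y$ and $L_Z\subseteq Z_B\subseteq Z$. For $x'\in L_X$ the matrix of $T(x',\cdot,\cdot)$ is
\[
\begin{bmatrix}0&0&U\\0&\Omega&*\\U'&*&*\end{bmatrix},
\]
where $U$ has one more row than it has columns, $U'$ has one more column than it has rows, and $\det\Omega$ is a nonzero constant multiple of $\Pf(\omega_{x'})^2$. A minor of order $n-1$ vanishes unless it omits a row and a column of the upper left block. In that case it is block triangular, and divisible by $\det\Omega$. The coefficient of $s$ in $\det M(x'+se_0)$ is a linear combination of these minors, and it is a nonzero multiple of $\prod_{j\neq0}x'_j$.
\end{proof}

\subsection{The classes}

We now take $x$ to be the generic point of $H$, and work over $K(x)=K(x_1,\dots,x_{n-1})$. Fix bases of $L_X$, $L_Y$ and $L_Z$ over this field, and let $x'$, $y$ and $z$ be general $K$-linear combinations of them. For $u\in H\otimes K(x)$ let $\partial_u=\sum u_i\,\partial/\partial x_i$. Differentiating $T'(x,y,\cdot)=0$ and $T'(x,\cdot,z)=0$ gives $y_u=\partial_uy$ and $z_u=\partial_uz$. Therefore
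\begin{equation}\label{omega}
\omega(u,v)=T(x,\partial_uy,\partial_vz).
\end{equation}
For a class $P$, let $\Phi_P\subseteq V^*$ be the span of the functionals $u\mapsto u_j/x_j-u_k/x_k$ with $j,k\in P$. It has dimension $|P|-1$.

\begin{Lemma}\label{classes}
We have $\sum_P\lfloor|P|/2\rfloor=\rho$. Moreover, if $u_j/x_j$ is constant on every class, and $v_j/x_j$ is constant on every class of even size, then $\omega(u,v)=0$.
\end{Lemma}
\begin{proof}
Let $\lambda_P=x'_j/x_j$ for $j\in P$. These values are distinct, as $x'$ is general. Define an endomorphism $S$ of $V$ by $\omega_{x'}(u,v)=\omega(Su,v)$. Both forms are alternating, so $S$ is self-adjoint for $\omega$.

By Lemma \ref{pfaffian}, $\Pf(\omega_{x'})=\Pf(\omega)\prod_P\lambda_P^{m_P}$ identically on $L_X$, where $2m_P\leq|P|$ and $\sum m_P=\rho$. Replacing $x'$ by $x'-sx$ shows that $\det(S-s)=\prod_P(\lambda_P-s)^{2m_P}$. Thus $V$ is the orthogonal sum of the generalized eigenspaces $V_P$ of $S$, and $\dim V_P=2m_P$.

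Differentiating $T'(x',y,\cdot)=0$ and comparing with \eqref{yu} gives $Su=\partial_ux'$ modulo $L_X$. For every $j\in P$ we have
\[
\partial_u\lambda_P=\frac{(\partial_ux')_j}{x_j}-\lambda_P\frac{u_j}{x_j}.
\]
Subtracting two of these identities shows that $\varphi\circ S=\lambda_P\varphi$ for all $\varphi\in\Phi_P$. So $\Phi_P$ lies in $V_P^*$, the space of functionals that vanish on the other summands. Hence $|P|-1\leq2m_P\leq|P|$, and $m_P=\lfloor|P|/2\rfloor$.

Let $u$ be as in the statement. Its component $u_P\in V_P$ is annihilated by $\Phi_P$. If $|P|$ is odd, then $\Phi_P=V_P^*$ and $u_P=0$. If $|P|$ is even and $u_P\neq0$, then $\Phi_P$ is the whole annihilator of $u_P$ in $V_P^*$, and so contains $\omega(u_P,\cdot)$. Therefore $\omega(u,\cdot)$ is a sum of elements of the spaces $\Phi_P$ with $|P|$ even, all of which vanish at $v$.
\end{proof}

Theorem \ref{mainA} follows from Lemmas \ref{leaves}, \ref{pfaffian} and \ref{classes}. By \eqref{yu}, the right-hand side of \eqref{omega} is $K(x)$-bilinear in $(y,z)$. So the second statement of Lemma \ref{classes} holds for all $y\in L_Y$ and $z\in L_Z$, general or not.

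\begin{Corollary}
Let $n$ be an odd prime. If all classes are singletons, then the semifield is isotopic to a field or to a generalized twisted field.
\end{Corollary}
\begin{proof}
Here $\rho=0$, so $T'=0$ and $|A|+|B|=n+1$. Each term thus satisfies at least one of the conditions $i=0$, $j\notin A$, $k\notin B$. Along an orbit these conditions are met $1+2n-|A|-|B|=n$ times in total, so each term satisfies exactly one. Multiply this count for the term $(i+s,j+s,k+s)$ by $\zeta^{-s}$ and sum over $s$. We obtain
\[
\zeta^i+\zeta^j\sum_{a\notin A}\zeta^{-a}+\zeta^k\sum_{b\notin B}\zeta^{-b}=0,
\]
and Lemma \ref{twoorbits} applies.
\end{proof}

\subsection{Balanced semifields}

\begin{proof}[Proof of Theorem \ref{mainB}]
(i) We first attach a weight to each term. Let $\tau_{jk}$ be the mean of the vertices of the Newton polytope of $R_{jk}$. By the Frobenius symmetry of $T$, the vector $\tau_{j+1,k+1}$ is the cyclic shift of $\tau_{jk}$. After translating $\mathcal P$, we may take $\alpha_j=\frac1n\sum_k\tau_{jk}$ and $\beta_k=\frac1n\sum_j\tau_{jk}$. The $\alpha_j$ are then the cyclic shifts of $\alpha_0$, and similarly for the $\beta_k$.

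The {\it weight} of a term $(i,j,k)$ is $e_i+\alpha_j+\beta_k$. All weights have the same coordinate sum, so the linear map $e_s\mapsto\zeta^s$ is injective on them. It sends the weight of $(i,j,k)$ to
\[
\zeta^i+\varepsilon\zeta^j+\varepsilon'\zeta^k,
\]
where $\varepsilon$ and $\varepsilon'$ are the images of $\alpha_0$ and $\beta_0$.

The residue of $R$ along $H$ is a nonzero multiple of $yz^{\mathsf T}$, where $y$ and $z$ span the two kernels of $M(x)$. The vector $y$ has a zero coordinate by \eqref{corank}. So some column of $R$ contains an entry with a pole along $H$ and an entry without one. Hence the $\alpha_j$ are not all equal, and $\varepsilon\neq0$. In the same way $\varepsilon'\neq0$.\\

(ii) Next we show that the extreme weights are repeated. Let $\mu$ be a vertex of the convex hull of the weights. Choose a linear functional on $\mathbb R^n$, with rationally independent coefficients, whose minimum on this hull is attained only at $\mu$. It defines a monomial valuation, for which the initial term of $R_{jk}$ is $C_{jk}x^{\nu+\alpha_j+\beta_k}$, where $C_{jk}\neq0$ and $\nu$ is independent of $j$ and $k$. For $k'\neq k$ we have $\sum_{i,j}c_{ijk}x_iR_{jk'}=0$, and for $j'\neq j$ we have $\sum_{i,k}c_{ijk}x_iR_{j'k}=0$. Taking initial terms gives
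\begin{equation}\label{initial}
\sum_{i,j}c_{ijk}C_{jk'}=0\quad(k'\neq k),\qquad\sum_{i,k}c_{ijk}C_{j'k}=0\quad(j'\neq j),
\end{equation}
where both sums are restricted to terms of weight $\mu$. So every term $(i,j,k)$ of weight $\mu$ has a {\it first partner} $(i',j',k)$ and a {\it second partner} $(i'',j,k'')$, both different from it and of weight $\mu$. By Lemma \ref{roots}(i), $i'\neq i$, $j'\neq j$ and $i''\neq i$. In particular, the three terms are distinct.\\

(iii) Suppose that $\varepsilon'$ is not of the form $\pm\zeta^s$. By Lemma \ref{roots}(iii), applied to second partners, $i-k$ takes at most two values on the terms of weight $\mu$. Passing to a first partner changes this value, so $i-k$ determines $i'-i$. By Lemma \ref{roots}(i) it also determines $j-i$. The terms of weight $\mu$ therefore lie in at most two orbits. There are at least three of them, so two differ by a translation through some $s\neq0$. The image of $\mu$ in $\mathbb Q(\zeta)$ is then fixed under multiplication by $\zeta^s$, and is zero.

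This holds for every vertex, so all weights have image zero. By Lemma \ref{twoorbits} there are at most two orbits. The inverse matrix of a field has zero entries, so a field is not balanced, and we obtain a generalized twisted field. The same argument applies with $\varepsilon$ in place of $\varepsilon'$.

Otherwise, after replacing $y$ and $z$ by Frobenius powers, we may assume that $\varepsilon,\varepsilon'\in\{1,-1\}$. If $\varepsilon=-1$, then every term of weight $\mu$ has $i=j$ by Lemma \ref{roots}(ii), which fails for its second partner. Hence $\varepsilon=1$, and similarly $\varepsilon'=1$.\\

(iv) Up to a constant vector, the weight of $(i,j,k)$ is now $e_i+e_j+e_k$. If this is a vertex, then the partners of the term are $(j,i,k)$ and $(k,j,i)$, with $i\neq j$ and $i\neq k$. Iterating, we see that $i,j,k$ are distinct and that all six permutations are terms. So all vertices are $0/1$ vectors. It follows that all weights are $0/1$ vectors, and hence that all weights are vertices.

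Thus $T=\sum_\Delta T_\Delta$, where $\Delta$ runs over a translation-invariant family $\mathcal T$ of $3$-subsets of $\Zn$, and $T_\Delta$ consists of the six terms on $\Delta$. Given $\Delta$, apply \eqref{initial} to its weight with $j',k'\notin\Delta$. It says that $c_{ijk}C_{jk'}C_{j'k}$ changes sign when $i$ is interchanged with $j$, and when $i$ is interchanged with $k$. Therefore
\[
T_\Delta(x,y,z)=\det{}_\Delta(x,\,b\circ y,\,c\circ z),
\]
where $\det_\Delta$ is the minor on the coordinates in $\Delta$, and $b,c\in(K^*)^\Delta$ depend on $\Delta$. The ratios of the entries of $b$, and of $c$, are up to sign ratios of coefficients of $T$. So we may take these entries in $F^*$. The sum over the translates of $\Delta$ is then a twisted Moore determinant, which proves the first statement.\\

(v) We claim that each $\Delta\in\mathcal T$ with $0\notin\Delta$ lies in one class, or has two elements in a common class of even size.

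We have $R_{jk}=x_jx_kQ_{jk}$, where the $Q_{jk}$ share one Newton polytope. Since $R$ has a simple pole along $H$, so does every $Q_{jk}$. Their residues $Q^0_{jk}$ again share one Newton polytope. For generic $x\in H$, the kernels of $M(x)$ are therefore spanned by $y=\eta\circ x$ and $z=\theta\circ x$, where $\eta_j=Q^0_{j1}/Q^0_{11}$ and $\theta_k=Q^0_{1k}/Q^0_{11}$. In particular $A=\Zn\setminus\{0\}$. By Lemma \ref{bounded}, $z\in L_Z(y)$, so $B\supseteq\Zn\setminus\{0\}$. As $|A|+|B|-n-1$ is even, $B=A$ and $2\rho=n-3$.

Choose a monomial valuation of $K(x)$ whose values on $x_1,\dots,x_{n-1}$ are rationally independent, and smallest on the three variables indexed by $\Delta$. Each $\eta_j$ and $\theta_k$ is then a nonzero constant $\bar\eta_j$ or $\bar\theta_k$ plus an element of positive valuation. The initial terms of the kernel equations give $T_\Delta(\mathbf 1,\bar\eta,\cdot)=T_\Delta(\mathbf 1,\cdot,\bar\theta)=0$, where $\mathbf 1$ is the all-one vector. So $b\circ\bar\eta$ and $c\circ\bar\theta$ are constant on $\Delta$.

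For a constant vector $a$, the derivation $\partial_{a\circ x}$ does not lower valuations, and so sends $\eta_j$ and $\theta_k$ to elements of positive valuation. By \eqref{omega}, for constant vectors $a$ and $a'$,
\[
\omega(a\circ x,\,a'\circ x)=\Big(\kappa\det{}_\Delta(\mathbf 1,a,a')+\text{an element of positive valuation}\Big)\prod_{s\in\Delta}x_s,
\]
with $\kappa\in K^*$.

Suppose that $\Delta=\{i,j,k\}$ does not lie in one class. We may assume that the class of $k$ contains neither $i$ nor $j$. Let $a$ be the indicator vector of that class, so that $\det_\Delta(\mathbf 1,a,a')=\pm(a'_i-a'_j)$. By Lemma \ref{classes}, $a'_i=a'_j$ whenever $a'$ is constant on all classes of even size. Hence $i$ and $j$ lie in a common class of even size, as claimed.\\

(vi) Finally, assume that every class has at most three elements. Let $n_2$ and $n_3$ be the numbers of classes of sizes two and three, so that $n_2+n_3=\rho$ by Theorem \ref{mainA}. Consider one translation orbit in $\mathcal T$. Exactly $n-3=2\rho$ of its members avoid $0$. By (v), each of them is a class of size three or contains a class of size two. A pair with difference $\delta$ lies in at most two members of the orbit, with equality only for the orbit of $\{0,\delta,2\delta\}$. Hence
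\[
2\rho\leq2n_2+n_3=2\rho-n_3.
\]
So $n_3=0$, $n_2=\rho\geq1$, and every class of size two lies in two members of the orbit. Fix one such class, with difference $\delta$. Then every orbit in $\mathcal T$ is the orbit of $\{0,\delta,2\delta\}$.
\end{proof}

\section{Consequences for autotopism groups}\label{aut}

An $\Fq$-linear {\it autotopism} is a triple of $\Fq$-linear bijections of $F$ that preserves $t$. Earlier characterizations of twisted fields, such as those of Cordero and Figueroa \cite{CF}, assume an autotopism that acts irreducibly. Theorem \ref{mainC} uses only the order of the group.

\begin{proof}[Proof of Theorem \ref{mainC}]
By Lemma \ref{norm} we may assume that $T$ has norm type. Suppose that it has more than two orbits of terms.

An autotopism permutes the linear factors of each determinant, and so has the form $(x,y,z)\mapsto(\lambda_1x^{q^a},\lambda_2y^{q^b},\lambda_3z^{q^c})$. It respects the correspondence between the hyperplane $x_i=0$ and the support $A+i$ of its kernel vectors in $Y$. Since $A$ is a nonempty proper subset of $\Zn$ and $n$ is prime, this forces $a=b$. Likewise $a=c$. So the subgroup $G$ of autotopisms with $a=b=c=0$ has index at most $n$.

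The group $G$ consists of the triples with $\lambda_1^{q^i}\lambda_2^{q^j}\lambda_3^{q^k}=1$ for all terms $(i,j,k)$. By Lemma \ref{twoorbits}, the vectors $(\zeta^i,\zeta^j,\zeta^k)$ given by the terms span $\mathbb C^3$. Choose three terms that give a basis, and let $d(s)\in\mathbb Z[s]$ be the determinant with the corresponding rows $(s^i,s^j,s^k)$. The image of $G$ in $(F^*/\Fq^*)^3$ is annihilated by $d(q)$ and by $1+q+\dots+q^{n-1}$. It is therefore annihilated by the resultant $\prod_{h=1}^{n-1}d(\zeta^h)$, a nonzero integer of absolute value at most $6^{n-1}$. So this image has order at most $216^{\,n-1}$, while the kernel has order $(q-1)^2$.
\end{proof}

\section{Comparison with the constructions by Albert and by Nagy and Zhou}\label{comp}

Let $n\geq5$ be prime. For a generalized twisted field that is not isotopic to a field, the nonzero entries of $M(x)$ form a cycle of length $2n$. Each $x_i$ occurs once in each of the two perfect matchings of this cycle. Hence $M(x)=D\,M(\mathbf 1)\,D'$, where $D$ and $D'$ are diagonal matrices of Laurent monomials. Deleting a row and a column leaves a unique perfect matching, so no cofactor vanishes. These semifields are therefore balanced, and $\mathcal P$ is a point.\\

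Now let $w\in\Fq$ satisfy $w^2-w+1=0$, where $q\equiv1\pmod3$. In suitably ordered coordinates, the semifield of \cite{NZ} has coefficient $1$ on the even permutations of each triple $(i,i+1,i+2)$, and coefficient $w$ on the odd ones. Since $w^3=-1$, it is a single twisted Moore determinant.

Let $(\Pi u)_i=u_{i+1}$. Let $E$ and $G$ be diagonal matrices of Laurent monomials with $E_i=x_{i-1}x_ix_{i+1}$ and $G_i/G_{i-2}=x_{i-2}/x_{i+1}$. Inverting the matrix factorization in \cite[Section 3]{NZ} gives
\[
R=D\,(\Pi+wI)^{-1}\,G\,(I-w^2\Pi^{-2})^{-1}\,(EG)^{-1}\,(\Pi+wI)^{-1}\,D',
\]
with $D$ and $D'$ diagonal and monomial. The three constant matrices have no zero entries, and $E_iG_iG_{i-1}$ does not depend on $i$. So, up to monomial factors in the rows and columns, each $R_{jk}$ is a quadratic form in $G_0,\dots,G_{n-1}$ in which every square occurs. The exponent vectors of the $G_i$ are affinely independent. Hence this semifield is balanced, and $\mathcal P$ is a simplex.

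It also satisfies the condition on the classes. Indeed, after rescaling $y_j$ by $(-w)^j$ and $z_k$ by $(-w)^{2k}$ for $1\leq j,k\leq n-1$, the form $T'$ becomes a multiple of the alternating form $\sum_{i=1}^{n-3}\det_{\{i,i+1,i+2\}}$. Put $d_i=a_{i+1}-a_i$. Then $a\circ x\in L_X$ if and only if $d_i=0$ for $i$ even and $x_id_i=x_{i+3}d_{i+2}$ for $i\leq n-4$ odd. So the classes are $\{1\},\{2,3\},\dots,\{n-3,n-2\},\{n-1\}$.

\section{Final Remarks}

Two questions separate Theorem \ref{mainB} from a description of all semifields of prime dimension over large fields. The first is whether every such semifield that is not a field is balanced. The second is whether a balanced sum of twisted Moore determinants can have a class with more than three elements. If the answers are yes and no, respectively, then every such semifield is isotopic to a field, to a generalized twisted field, or to a semifield with the same six monomials as those of Nagy and Zhou.

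\end{document}
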